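\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ip}[1]{\langle X,#1\rangle}

\title{Sharp speed limits for Muller's ratchet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How fast can an asexual population of size $N$ lose fitness, if all that is known is the rate $\lambda$ of deleterious mutations? We answer this question for the Fleming--Viot model of Muller's ratchet with fitness-proportional selection. If the effect of a mutation may depend arbitrarily on the genetic background and on time, the largest possible speed is asymptotically $\lambda^2/(2\log N)$. If the effects are independent draws from an arbitrary distribution, it is $c_*\lambda^2/\log N$ with $c_*\approx0.0445$. The maximiser is then asymptotically unique: it is the classical ratchet with selection coefficient $p_*\lambda/\log N$, where $p_*\approx 0.2676$. The second result rests on an explicit formula for the speed. Up to replacing $N$ by $N^{1+o(1)}$ and a superpolynomially small error, this formula holds uniformly over all distributions of effects, with no regularity assumption.
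\end{abstract}

\section{Introduction and main results}

Without recombination, a child carries all deleterious mutations of its parent. Muller \cite{Mu} observed that the least loaded individuals, once lost by chance, cannot be restored, so that fitness declines step by step. The basic question about this \emph{ratchet} is its speed. Since Haigh \cite{Ha}, it has mostly been studied for mutations of equal effect. Real effects vary over orders of magnitude and depend on the genetic background (epistasis). Both features can change the speed drastically \cite{Ko,Bu,SB}, and both are hard to measure. In an infinite asexual population they do not matter: by the Haldane--Muller principle, the equilibrium loss of fitness depends only on the total mutation rate \cite{KM}. We prove a counterpart for finite populations, by finding the largest speed that is compatible with a given mutation rate and population size.

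Rigorous work on the ratchet has concentrated on equal effects. The diffusion model is well posed \cite{PSW}, clicks in finite time \cite{AP}, and has a quasi-stationary regime between clicks \cite{MPV}. Heinzel, Pfaffelhuber and Wakolbinger \cite{HPW} recently expanded its moments to first order in $1/N$ on bounded time intervals, as a step towards the click rate. That rate is known in a metastable regime for tournament selection \cite{ISW}, and a spatial ratchet is analysed in \cite{MOP}. Related results on waves of adaptation are in \cite{YEC,Sch,RS}.

\subsection{A Fleming--Viot model with arbitrary mutational effects}

An individual with \emph{load} $x\ge0$ has Malthusian fitness $-x$. The population at time $t$ is a probability measure $X(t)$ on $\mathbb R_+$. We write $\ip f=\int f\,dX$, and denote the mean and variance of $X(t)$ by $m(t)$ and $V(t)$. The position of the ratchet is
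\[
K^*(t):=\min\operatorname{supp}X(t).
\]

\begin{definition}[Ratchets]\label{def}
A \emph{ratchet} with population size $N$ and mutation rate at most $\lambda$ is a continuous adapted process $X$, with locally bounded mean, such that for all bounded measurable $f$
\begin{equation}\label{mp}
d\ip f=\ip{Af+(m-x)f}\,dt+dM(f),\qquad d[M(f)]=\tfrac1N\big(\ip{f^2}-\ip f^2\big)dt .
\end{equation}
Here $M(f)$ is a continuous local martingale, and $Af(x)=\int(f(x+s)-f(x))\,\mu_t(x,ds)$ for a progressively measurable kernel $\mu_t(x,\cdot)$ on $(0,\infty)$ of mass at most $\lambda$. The ratchet is \emph{homogeneous} if $\mu_t(x,\cdot)$ equals a fixed measure $\mu$.
\end{definition}

The kernel may be random. Hence the definition covers every fitness landscape on a countable set of genotypes whose mutations are neutral or deleterious: average the mutation rates over the genotypes of load $x$ present at time $t$. Multiplying all loads by $c$ and speeding up time by $c$ turns
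\begin{equation}\label{scal}
(\lambda,N)\ \text{ into }\ (c\lambda,N/c),\qquad\text{and multiplies the speed by }c^2 .
\end{equation}

For homogeneous ratchets we take $\mu$ from the set $\mathcal M$ of finite nonzero measures on $(0,\infty)$ with a finite second moment and
\[
\sigma^2:=\int s\,\mu(ds)\le1 .
\]
By \eqref{scal} the last condition is a choice of time unit. Proposition~\ref{speed} shows that the speed
\[
\mathfrak v(\mu,N):=\lim_{t\to\infty}K^*(t)/t=\lim_{t\to\infty}m(t)/t
\]
is well defined. The \emph{classical ratchet} is the case $\mu=\lambda\delta_\alpha$. There the frequencies $X(\{k\alpha\})$ solve the system of SDEs studied in \cite{HPW}, with $\nu=N$, and $\mathfrak v/\alpha$ is the click rate.

\subsection{Heuristic approaches}

Gabriel, Lynch and B\"urger \cite{GLB} found that an intermediate selection coefficient is the most dangerous one for an asexual population. Weak mutations do little harm, and strong ones are purged. For unlinked sites the worst effect is of order $1/N$, and the resulting speed is of order $\lambda/N$ \cite{La}. Under complete linkage, rare clicks are treated by path integrals \cite{NS} and frequent clicks by travelling waves with a cutoff \cite{TLK,RWC,RBW}. General distributions of effects are considered in \cite{GWND,MGFD}. We recall the travelling wave argument in the form that we will justify. Put
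\begin{equation}\label{phi}
\phi(\xi):=\int(1-e^{-\xi s})\,\mu(ds),\qquad \Lambda(T):=\int_0^T\xi\big(\phi'(\xi)-\phi'(T)\big)d\xi .
\end{equation}

Suppose that $N=\infty$ and that the profile travels at speed $v$. Reweighting the profile by $e^{-\xi x}$ selects the ancestors of the population $\xi$ time units later. The reweighted profile has variance $\phi'(\xi)-v$, so the wave must end at the value $\xi=T$ with $\phi'(T)=v$. The fraction of individuals at this edge is about $e^{-\Lambda(T)}$. To resist genetic drift for a time $T$, their number should be about $T$. This suggests the speed $\mathfrak w_\mu(N)$, where
\begin{equation}\label{w}
\mathfrak w_\mu(n):=\phi'(T_\mu(n)),\qquad T_\mu(n):=\text{the solution of }\ Te^{\Lambda(T)}=n .
\end{equation}
The argument assumes a steady profile and ignores the fluctuations at its edge. It also gives no control that is uniform in $\mu$, which is what a maximisation over $\mu$ requires.

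\subsection{Main results}

Let $\mathfrak V(\lambda,N)$ be the supremum of $\limsup_{t\to\infty}\E K^*(t)/t$ over all ratchets in Definition~\ref{def} that start in $\delta_0$.

\begin{theorem}[The speed limit for all ratchets]\label{T1}
As $N\lambda\to\infty$,
\[
\mathfrak V(\lambda,N)\sim\frac{\lambda^2}{2\log(N\lambda)} .
\]
The upper bound holds for $\E K^*(t)/t$ uniformly in $t>0$. The lower bound is achieved by deterministic kernels that are periodic in time.
\end{theorem}

Let $x_*\approx1.7933$ be the positive solution of $e^x=1+x+x^2$, and put
\[
p_*:=\tfrac12x_*^2e^{-x_*}\approx0.2676,\qquad c_*:=\tfrac12x_*^2e^{-2x_*}\approx0.0445 .
\]

\begin{theorem}[The fastest homogeneous ratchet is classical]\label{T2}
Fix $\lambda>0$. As $N\to\infty$,
\[
\sup\big\{\mathfrak v(\mu,N):\mu\in\mathcal M,\ \mu(\mathbb R_+)\le\lambda\big\}\sim c_*\frac{\lambda^2}{\log N}.
\]
Measures $\mu_N$ in this class satisfy $\mathfrak v(\mu_N,N)\sim c_*\lambda^2/\log N$ if and only if the image of $\mu_N$ under $s\mapsto s(\log N)/\lambda$ converges weakly to $\lambda\delta_{p_*}$.
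\end{theorem}

The key to Theorem~\ref{T2}, and the main work of the paper, is the following result. Put
\[
\omega:=\exp\big((\log N)^{2/3}\big)=N^{o(1)},\qquad \varepsilon:=\exp\big(-(\log N)^2\big).
\]

\begin{theorem}[A uniform formula for the speed]\label{T3}
There is an absolute constant $N_0$ such that for all $N\ge N_0$ and all $\mu\in\mathcal M$,
\[
\mathfrak w_\mu(N\omega)-\varepsilon\ \le\ \mathfrak v(\mu,N)\ \le\ \mathfrak w_\mu(N/\omega)+\varepsilon .
\]
\end{theorem}

The measure $\mu$ may depend on $N$, have arbitrarily large mass, and mix any number of scales.

\begin{remark}[Two consistency checks]
For $\mu=\lambda\delta_\alpha$ and $r=\phi'(T)/(\lambda\alpha)$ one finds $\Lambda(T)=\frac\lambda\alpha\big(1-\frac r2(\log^2(e/r)+1)\big)$. This is expression (22) in \cite{RBW}. If all effects are tiny, then $T_\mu(N)\approx N$ and $\mathfrak w_\mu(N)\approx\sigma^2-N\int s^2\mu(ds)$. This agrees with \eqref{dm} below, since $N\int s^2\mu(ds)$ is the mean variance of a neutral population.
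\end{remark}

\begin{remark}[Overview of the proofs]
For Theorem~\ref{T1} we bound the rate at which the log-frequency of $[0,q]$ can fall, and integrate over $q$. The unknown mean load drops out of the integral.

The lower bound in Theorem~\ref{T3} uses the ratios of Laplace transforms that solve the infinite population model \cite{EPW,HPW}. We do not expand in the noise. Resampling gives the square roots of these ratios a drift of definite sign, and this drift beats selection when the edge of the wave is thin.

For the upper bound we construct bounded test functions in a moving frame. They show that the edge keeps up with the frame while it is thick, and stays thick while it keeps up. Their shape, a sine times an exponential, goes back to \cite{BD}. Theorem~\ref{T2} then reduces to a one-variable maximisation.
\end{remark}

\section{Discussion and outlook}

\subsection{Discussion}

By Theorem~\ref{T1}, an expected irreversible loss $\Delta$ of fitness takes a time of at least about $2\Delta\log(N\lambda)/\lambda^2$, whatever the genetic architecture. The proof uses only a lower bound on the drift of $X([0,q])$ and an upper bound on its quadratic variation. It therefore also covers a random population size that stays above $N$.

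Theorem~\ref{T2} locates the most damaging selection coefficient, whose existence was observed in \cite{GLB}. It also shows that no mixture of effects is worse, although strongly selected mutations help weakly selected ones to fix. The extremal ratchet has mutation-selection ratio about $3.74\log N$. Its click rate is asymptotically $e^{-x_*}\lambda\approx0.166\,\lambda$. The worst-case speed is thus of order $1/\log N$ under complete linkage, against $1/N$ for unlinked sites.

\subsection{Outlook}

We do not determine the optimal constant for time-independent landscapes in which the total mutation rate, neutral mutations included, is at most $\lambda$. Our results place it between $c_*$ and $1/2$. Also, Theorem~\ref{T3} does not resolve speeds below $\varepsilon$, such as that of the classical ratchet with $\alpha$ and $\lambda$ fixed, and we have not optimised $\omega$.

\section{Foundations}

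Throughout, $C$ and $c$ denote positive absolute constants. ``For large $N$'' means for $N$ above an absolute constant, unless a parameter has been fixed. The \emph{drift} and \emph{bracket rate} of a semimartingale are the densities of its compensator and of the quadratic variation of its continuous martingale part.

\subsection{The martingale problem}

Let $\mathbb S$ be the set of probability measures on $\mathbb R_+$ with a finite second moment, and let $\mu\in\mathcal M$. Let $\P^0$ be the law of the neutral Fleming--Viot process \cite{EK}, that is, \eqref{mp} without the term $(m-x)f$, started in $\mathbb S$. Under $\P^0$ the second moment of $X$ is an integrable submartingale, so $V$ is locally bounded. Moreover,
\begin{equation}\label{V0}
\E^0V(t)\le V(0)+t\int s^2\mu(ds).
\end{equation}
Let $M^0$ be the martingale part of $m$. As in \cite{Da}, we introduce selection by the density
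\[
\mathcal E(t)=\exp\Big(-NM^0(t)-\frac N2\int_0^tV\Big).
\]
Stop it at the time $\zeta_n$ at which $\int V$ reaches $n$. Up to $\zeta_n$, the tilted law $\P_n$ satisfies \eqref{mp} and
\begin{equation}\label{dm}
m(t)=m(0)+\sigma^2t-\int_0^tV+M(t),\qquad [M](t)=\frac1N\int_0^tV .
\end{equation}
Since $m\ge0$, we get $\P_n(\zeta_n\le t)\le(m(0)+t)/n$. Hence $\mathcal E$ is a true martingale. It defines the homogeneous ratchet, a strong Markov process on $\mathbb S$ that commutes with translations. By \eqref{dm}, $M$ is square integrable and $\sup_{r\le t}m(r)$ is integrable. The same construction applies to the periodic kernel in Section~\ref{sT1}.

\begin{proposition}\label{speed}
The recentred process $\widehat X$, obtained by shifting $X(t)$ by $-K^*(t)$, has an invariant law $\pi$. Put $\mathfrak v:=\sigma^2-\E_\pi V$. For every initial state in $\mathbb S$, both $m(t)/t$ and $K^*(t)/t$ converge to $\mathfrak v$ almost surely and in $L^1$.
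\end{proposition}

The proof is in Appendix~\ref{app}.

By the stochastic Fubini theorem, \eqref{mp} extends to bounded functions $f(t,x)$ that are absolutely continuous in $t$, with $\partial_tf$ of at most linear growth in $x$. Put $\mathcal A:=\partial_t+A-x$. It\^o's formula gives the following.

\begin{lemma}\label{ito}
Let $f$ and $u\ge0$ be such functions. As long as $\ip u>0$:
\begin{enumerate}
\item[(a)] $\log\ip u$ has drift $m+\ip{\mathcal Au}/\ip u-a/2$ and bracket rate
\[
a=\frac{\ip{u^2}-\ip u^2}{N\ip u^2}\le\frac{\|u\|_\infty}{N\ip u}.
\]
\item[(b)] Put $\rho=\ip f/\ip u$ and $\bar f=f-\rho u$. The drift and bracket rate of $\rho$ are
\[
\frac{\ip{\mathcal Af-\rho\mathcal Au}}{\ip u}-\frac{\ip{\bar fu}}{N\ip u^2}\qquad\text{and}\qquad\frac{\ip{\bar f^2}}{N\ip u^2}.
\]
\end{enumerate}
\end{lemma}

\subsection{Exponential tilts}

Let $P(x):=1-(1+x+x^2/2)e^{-x}$ be the distribution function of a sum of three independent standard exponential variables. Then
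\begin{equation}\label{P}
\Big(\frac{x^3}6+\frac{x^4}{24}\Big)e^{-x}\le P(x)\le(1-e^{-x})^3,\qquad P(2)>\frac14 .
\end{equation}
Integration by parts in \eqref{phi} gives
\begin{equation}\label{La}
\Lambda(T)=\int_0^T\frac{\xi^2}2|\phi''(\xi)|\,d\xi=\int\frac{P(sT)}s\,\mu(ds).
\end{equation}
So $\Lambda$ is increasing, and $\Lambda(rT)\le r^3\Lambda(T)$ for $r\ge1$. Since $\Lambda(1)\le1/2$, we have $1\le T_\mu(n)\le n$ for $n\ge2$.

For $\xi\ge0$ let $g_\xi:=\ip{e^{-\xi x}}$. Let $m_\xi$ and $V_\xi$ be the mean and variance of the tilted law $e^{-\xi x}X(dx)/g_\xi$. Then $\log g_\xi$ is convex, $\partial_\xi m_\xi=-V_\xi$ and $0\le m_\xi\le m$. Put
\[
R_\xi:=\frac{g_{2\xi}}{g_\xi^2},\qquad R'_\xi:=\partial_\xi R_\xi=2R_\xi(m_\xi-m_{2\xi})\ge0,\qquad D_\xi:=V_\xi-\frac{R'_\xi}{4N}.
\]
One can think of $N/R_\xi$ as the number of individuals that carry the tilted law.

\begin{lemma}\label{tilt}
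Fix $\delta>0$ and put $Q_\xi:=(g_{\xi+\delta}/g_\xi)^{1/2}\in(0,1]$. If $\xi$ decreases at unit speed, then
\begin{enumerate}
\item[(a)] $\log g_\xi$ has drift $m-\phi(\xi)-(R_\xi-1)/(2N)$ and bracket rate $(R_\xi-1)/N$;
\item[(b)] $m_\xi$ has drift $\phi'(\xi)+R'_\xi/(2N)$, for $\xi>0$;
\item[(c)] $Q_\xi$ has drift at most $-Q_\xi\int_\xi^{\xi+\delta}\big(\frac12\phi'(\eta)+\frac1{8N}R'_\eta\big)d\eta$.
\end{enumerate}
If $\xi>0$ is held fixed, then the drift of $m_\xi$ is that in (b) minus $V_\xi$, and
\begin{enumerate}
\item[(d)] $Q_\xi$ has drift at most $\frac12Q_\xi\int_\xi^{\xi+\delta}(D_\eta-\phi'(\eta))\,d\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For moving $\xi$, apply Lemma~\ref{ito} to $u=e^{-\xi x}$ and $f=xu$. They satisfy $\mathcal Au=-\phi u$ and $\mathcal Af=\phi'u-\phi f$, which gives (a) and (b).

Put $\xi'=\xi+\delta$. By log-convexity, $g_{\xi+\xi'}/(g_\xi g_{\xi'})\ge R_\xi$. So the bracket rate of $\log Q_\xi$ is
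\[
\frac1{4N}\Big(R_\xi+R_{\xi'}-\frac{2g_{\xi+\xi'}}{g_\xi g_{\xi'}}\Big)\le\frac{R_{\xi'}-R_\xi}{4N}.
\]
Together with (a) this gives (c). Holding $\xi$ fixed adds $\partial_\xi m_\xi=-V_\xi$ and $\partial_\xi Q_\xi=\frac12Q_\xi\int_\xi^{\xi'}V_\eta\,d\eta$ to the respective drifts.
\end{proof}

\section{Some properties of the homogeneous ratchet}

\subsection{Resampling beats selection at a thin edge}

Put $\varkappa_N:=(\log N)^3$.

\begin{lemma}\label{thin}
For large $N$, every state $X\in\mathbb S$ and every $\xi\ge1$,
\[
\xi^2D_\xi\le C(\log N)^2\,1_{\{\xi R_\xi\le\varkappa_NN\}}+e^{-\varkappa_N/10}.
\]
\end{lemma}

\begin{proof}
Let $\mathbf E$ denote expectation under the tilted law. Put $Y=\xi(x-m_\xi)$ and $\varkappa=\xi R_\xi/N$. Since $\mathbf EY=0$, we find
\[
R_\xi=\mathbf Ee^Y\,\mathbf Ee^{-Y},\qquad \xi^2D_\xi=\mathbf EY^2-\frac\varkappa2\,\frac{\mathbf E[Y(1-e^{-Y})]}{\mathbf Ee^{-Y}} .
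\]
By Jensen's inequality $1\le\mathbf Ee^{\pm Y}\le R_\xi\le\varkappa N$. Hence
\[
\mathbf EY^2\le C(1+\log(\varkappa N))^2,\qquad \mathbf E[Y^2;Y>y]\le C\varkappa Ne^{-y/2}\quad(y\ge0).
\]
The first bound settles the case $\varkappa\le\varkappa_N$. Now let $\varkappa>\varkappa_N$.

Suppose that $\mathbf Ee^{-Y}\ge2$. From $y(1-e^{-y})\ge e^{-y}-1+y$ we get $\xi^2D_\xi\le\mathbf EY^2-\varkappa/4\le0$.

Suppose that $\mathbf Ee^{-Y}<2$. From $y^2\le(1+y_+)\,y(1-e^{-y})$ we get
\[
\xi^2D_\xi\le\mathbf E\big[Y^2-\tfrac\varkappa4Y(1-e^{-Y})\big]\le\mathbf E\big[Y^2;Y>\tfrac\varkappa4-1\big]\le C\varkappa Ne^{-\varkappa/8}\le e^{-\varkappa_N/10}.\qedhere
\]
\end{proof}

\subsection{The edge cannot stay thick}

\begin{lemma}\label{noise}
Let $T_0=T_\mu(N)$ and $I=\frac1N\int_0^{2T_0}R_{4T_0}(t)\,dt$. For every initial state, $\P(I\ge1/400)\ge1/2$.
\end{lemma}

\begin{proof}
Put $c_0=1/400$ and fix $t\in[T_0,2T_0]$. For $i=0,1,2$, Lemma~\ref{tilt}(a) gives
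\[
\log g_{iT_0}(t)=\log g_{iT_0+t}(0)+\int_0^tm-\int_0^t\phi(iT_0+r)\,dr+E_i ,
\]
where $E_i=M_i(t)-\frac12[M_i](t)$ for a local martingale with $[M_i](t)\le I$. Stopping and Chebyshev's inequality give $\P(I<c_0,\,|E_i|>1/4)\le64c_0$.

Take the second difference in $i$. The initial terms contribute a nonnegative amount by convexity, and $\int m$ cancels. So if all $|E_i|\le1/4$, then by \eqref{P} and \eqref{La}
\[
\log R_{T_0}(t)\ge\int(1-e^{-st})(1-e^{-sT_0})^2\,\frac{\mu(ds)}s-1\ge\Lambda(T_0)-1 .
\]
Now integrate over $t$, using $R_{4T_0}\ge R_{T_0}$ and $T_0e^{\Lambda(T_0)}=N$. This gives
\[
c_0\ge\E[I;I<c_0]\ge e^{-1}\big(\P(I<c_0)-192c_0\big),
\]
so $\P(I<c_0)\le195c_0<1/2$.
\end{proof}

\subsection{Test functions in a moving frame}\label{stest}

Fix $T\ge1$ and write
\[
v=\phi'(T),\quad\gamma(\xi)=\phi(\xi)-v\xi,\quad\ell=\gamma(T),\quad\Lambda=\Lambda(T),\quad b=\frac{2(1+\Lambda)^{1/3}}T,\quad B=e^{bT}.
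\]
Then $\gamma\le\ell\le T$ and $\int_0^T(\ell-\gamma)=\Lambda$. Moreover $bT\ge2$, and \eqref{P} and \eqref{La} give
\begin{equation}\label{small}
\Lambda\le\frac B4,\qquad\int_{s>b}\frac{\mu(ds)}s\le4\Lambda,\qquad\int\Big(\frac{s^2}2+\frac{Ts^3}6\Big)e^{-Ts}\mu(ds)\le\frac{4\Lambda}{T^3}\le\frac{b^3}2 .
\end{equation}
For functions of $z\in\mathbb R$ put
\[
\mathcal Lf:=Af-vf'+(\ell-z)f .
\]

\begin{lemma}\label{uk}
There are bounded functions $u>0$ and $k$, with bounded continuous derivatives, such that
\begin{enumerate}
\item[(a)] for $z\ge-b$: \ $u=e^{-Tz}$, \ $k=-zu$, \ $\mathcal Lu=-zu$, \ $\mathcal Lk=-zk$;
\item[(b)] for $z\le-b$: \ $B\le u\le B^6$, \ $bB\le k\le2bu$, \ $\mathcal Lu\ge|z|u/4$, \ $\mathcal Lk\ge|z|k/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $f=e^{-Tz}h$ on $[z,\infty)$, a direct calculation gives
\begin{equation}\label{esscher}
\mathcal Lf(z)=-zf(z)+e^{-Tz}\int\big(h(z+s)-h(z)-sh'(z)\big)e^{-Ts}\mu(ds).
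\end{equation}
For $u$ take $h=1$ on $[-4b,\infty)$, and for $k$ take $h=-z$ on $[-b,\infty)$. This gives (a).

In both cases, continue $h$ to the left in a $C^1$ way by solving $h''=-h/b^2$, up to the first point $z_0$ with $h'=Th$. Let $f=e^{-Tz}h$ on $[z_0,\infty)$, and let $f$ be constant on $(-\infty,z_0]$. Explicitly,
\begin{align*}
h(-4b-b\vartheta)&=\cos\vartheta,&&0\le\vartheta\le\arctan(bT),&&\text{for }u,\\
h(-b-b\vartheta)&=b(\cos\vartheta+\sin\vartheta),&&0\le\vartheta\le\tfrac\pi4+\arctan(bT),&&\text{for }k.
\end{align*}
So $z_0>-6b$ for $u$, and $z_0>-4b$ for $k$. The function $u$ is nonincreasing, and $k$ is nonincreasing on $(-\infty,0]$. The bounds on $u$ and $k$ in (b) follow. Taking $\vartheta=\pi/2$ also shows that $k(z_0)\ge bB^2$.

Let $z\in[z_0,-b]$. Then $h(z)>0$, $h'(z)\le Th(z)$, and $h$ is concave on $[z,\infty)$. Hence $h(z+r)\le h(z)(1+Tr)$, and so $h''(z+r)\ge-h(z)(1+Tr)/b^2$ for almost all $r>0$. Taylor's formula, \eqref{esscher} and \eqref{small} give
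\[
\mathcal Lf(z)\ge(|z|-b/2)f(z)\ge|z|f(z)/2 .
\]

Let $z<z_0$. Since $f'(z)=f'(z_0)=0$, the bound at $z_0$ yields
\[
\mathcal Lf(z)\ge\frac{|z|}2f(z)+\int\big(f(z+s)-f(z_0+s)\big)\mu(ds).
\]
For $f=u$ the integrand is nonnegative. For $f=k$ it is nonnegative unless $z_0+s>0$, and in that case $s>b$. With $r=(s-|z|)_+$, it is then at least $-re^{-Tr}$. Since $T|z|\ge2$, we have $(|z|+r)\,re^{-Tr}\le|z|/T$, so the integrand is at least $-|z|/(Ts)$. By \eqref{small} the integral is at least $-4\Lambda|z|/T\ge-|z|k(z_0)/4$.
\end{proof}

The next functions bound the number of descendants after a time $\xi$. Put $L:=B^4e^\Lambda$ and
\[
w_\xi(z):=\begin{cases}\exp\big(\int_0^\xi(\ell+b-\gamma)-\xi(z+b)_+\big),&0\le\xi\le T,\\[2pt] e^{(\ell+b)\xi},&-1/T\le\xi\le0 .\end{cases}
\]

\begin{lemma}\label{wl}
We have $w_\xi\le L$ and $w_T\le Lu$, and $w_\xi\ge B^{-2}$ for $\xi\le0$. For $z\ne-b$ and $\xi\neq0$,
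\[
\mathcal Lw_\xi-\partial_\xi w_\xi\le\tfrac14L|z|u\,1_{\{z<-b\}} .
\]
\end{lemma}

\begin{proof}
The first three bounds follow from $w_\xi\le Be^\Lambda$, from $w_T=e^\Lambda e^{-T\max(z,-b)}$, and from $\ell\le T$.

For $\xi<0$ the left side of the last inequality is $-(z+b)w_\xi$, which satisfies the bound. For $\xi>0$ it vanishes on $z>-b$. For $\xi>0$ and $z=-b-d$ with $d>0$, it equals
\[
w_\xi(-b)\Big(d+\int\big(e^{-\xi(s-d)_+}-e^{-\xi s}-\xi se^{-Ts}\big)\mu(ds)\Big).
\]
For $s\le b$ the integrand is at most $(Ts)^2\le6BP(Ts)/(Ts)$. For $s>b$ it is at most $2d/s$: this is clear if $s\le2d$, and otherwise the integrand is at most $\xi de^{-\xi s/2}$. By \eqref{La} and \eqref{small}, the whole expression is at most
\[
Be^\Lambda(1+3B\Lambda+8\Lambda)|z|\le L|z| .
\]
Finally $u\ge B\ge4$ on $z<-b$.
\end{proof}

\section{Proofs of main results}

\subsection{Proof of Theorem~\ref{T1}}\label{sT1}

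By \eqref{scal} we may take $\lambda=1$.

\medskip\noindent\textbf{Step 1: The upper bound.}
Put $\beta=\log N$, $\eta=(\log N)/N$ and $\lambda'=1+(\beta+1/\eta)/(2N)$, so that $\lambda'\to1$. Let
\[
\chi(p):=\int_p^1\frac{(1-r)^\beta}{r+\eta}\,dr .
\]
Then $(1-p)\chi''\le(\beta+1/\eta)|\chi'|$, and
\[
\chi(0)\ge\int_0^{1/\beta}\frac{1-\beta r}{r+\eta}\,dr\ge\log N-2\log\log N-1 .
\]

Fix $q\ge0$ and let $p=X([0,q])$. Its bracket rate is $p(1-p)/N$. Its drift is at least $S-p$, where
\[
S=\ip{(m-x)1_{x\le q}}=\ip{(x-m)1_{x>q}}\ge\max\{(m-q)p,\ (q-m)(1-p)\}.
\]
So the drift of $\chi(p)$ is at most $(1-p)^\beta(\lambda'p-S)/(p+\eta)$. For $q>m$ this can be positive only if $1-p<\lambda'/(\lambda'+q-m)$. Hence the drift is at most $F(q-m)$, where
\[
F(d):=\begin{cases}(\lambda'+d)_+,&d\le0,\\ \lambda'\big(\lambda'/(\lambda'+d)\big)^\beta,&d>0,\end{cases}\qquad\int_{\mathbb R}F=\lambda'^2\Big(\frac12+\frac1{\beta-1}\Big).
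\]
Since $\chi(p(0))=\chi(1)=0$, we obtain
\[
\chi(0)\,\P(K^*(t)>q)\le\E\int_0^tF(q-m(r))\,dr .
\]
Integrating over $q$ gives $\E K^*(t)\le t\int F/\chi(0)=(1+o(1))\,t/(2\log N)$.

\medskip\noindent\textbf{Step 2: A fast ratchet.}
Fix an integer $n\ge2$ and put $\tau=2(\log N+\sqrt{\log N})/(n-1)$. Call the load $i/n$ \emph{level} $i$, and the time interval $[j\tau,(j+1)\tau)$ \emph{epoch} $j$. In epoch $j$, give level $i$ the \emph{lag} $h$ and \emph{phase} $r$ defined by
\[
j-i=hn+r,\qquad0\le r<n .
\]
A level $i$ with phase $r>0$ mutates at rate $1$ to level $i+r$. Levels with phase $0$ do not mutate. Thus only levels with phase $0$ receive mutants, and mutation preserves the lag.

\emph{Claim.} Let level $i$ have phase $0$ in epoch $j$. Given the past at time $(j+1)\tau$, it is occupied at time $(j+n)\tau$ with probability at most $\delta_N:=24e^{-\sqrt{\log N}}$.

To see this, consider epoch $j+r$ with $1\le r<n$. The set $\mathcal S$ of levels at most $i+r$ exchanges no mutants with its complement. Let $y$ be the relative frequency of level $i$ in $\mathcal S$, and put $y=0$ once level $i$ is empty. By Lemma~\ref{ito}(b), $y$ has drift at most $-(1-r/n)y$ and bracket rate at least $y(1-y)/N$. Its jumps, at a change of epoch or at extinction, are downwards. Let $y_0$ be its value at time $(j+n)\tau-1$. Then the conditional expectation of $y_0$ is at most
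\[
e^{1-\tau(n-1)/2}=e^{1-\sqrt{\log N}}/N .
\]
Parametrise the remaining unit of time by $t\in[0,1]$, and put $U(t)=4N/(1+\epsilon-t)$. The process $1-e^{-Uy}$ is a supermartingale until $y$ reaches $1/2$, and at that time it is at least $1/2$. Letting $\epsilon\downarrow0$ shows that level $i$ survives with conditional probability at most $8Ny_0$. This proves the claim.

Let $H(t)$ be the largest lag of an occupied level up to time $t$. It can increase only at a change of epoch, and only by one. An increase at time $(j+n)\tau$ requires that the level $j-nH((j+1)\tau)$ survives from time $(j+1)\tau$ to time $(j+n)\tau$. By the claim, $\E H(j\tau)\le j\delta_N$. Since $K^*(j\tau)\ge j/n-H(j\tau)-1$, we get
\[
\mathfrak V(1,N)\ge\frac{1/n-\delta_N}\tau\sim\frac{n-1}n\cdot\frac1{2\log N}.
\]
Now let $n\to\infty$. \qed

\subsection{Proof of Theorem~\ref{T3}: the lower bound}

Start the process in $\delta_0$, and let $N$ be large.

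\medskip\noindent\textbf{Step 1.} \emph{For $a\ge1$ and $J\in\mathbb N$, put $\delta=a/J$. Then $\mathfrak v\ge\phi'(a+\delta)-\Delta$, where}
\begin{equation}\label{L1}
\Delta:=\frac1{a^2}\Big(C(\log N)^2\Big(\frac{\varkappa_NN}{ae^{\Lambda(a)}}\Big)^{1/(2J)}+e^{-\varkappa_N/10}\Big).
\end{equation}

\emph{Proof.} Put $v=\phi'(a+\delta)$ and $\gamma(\xi)=\phi(\xi)-v\xi$. Let $Z(t)=e^{\delta vt/2}\,\E Q_a(t)$ and $Z^*(t)=\sup_{r\le t}Z(r)$.

For $t\ge a$ and $0\le j<J$, apply Lemma~\ref{tilt}(c) with $\xi$ running from $a$ down to $j\delta$. Since $\gamma$ increases on $[0,a+\delta]$,
\begin{align*}
e^{\delta vt/2}\,\E Q_{j\delta}(t)&\le Z^*(t)\exp\Big(-\frac12\int_{j\delta}^a\big(\gamma(\xi+\delta)-\gamma(\xi)\big)d\xi\Big)\\
&\le Z^*(t)\exp\Big(-\frac12\int_{j\delta}^{(j+1)\delta}\big(\gamma(a)-\gamma(\xi)\big)d\xi\Big).
\end{align*}
The last integrals add up, over $j$, to $\int_0^a\xi\gamma'(\xi)\,d\xi\ge\Lambda(a)$.

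By log-convexity $g_{2a}/g_a\ge Q_a^{2J}$, while $g_a=\prod_{j<J}Q_{j\delta}^2$. Therefore
\[
Q_a\le R_a^{1/(2J)}\prod_{j<J}Q_{j\delta}^{1/J},
\]
and H\"older's inequality yields
\[
e^{\delta vt/2}\,\E\big[Q_a(t);\,aR_a(t)\le\varkappa_NN\big]\le\Big(\frac{\varkappa_NN}{ae^{\Lambda(a)}}\Big)^{1/(2J)}Z^*(t).
\]
Combine this with Lemma~\ref{tilt}(d) and Lemma~\ref{thin}, noting that $\xi R_\xi$ increases with $\xi$. We get
\[
Z(t)\le Z(a)+\frac{\delta\Delta}2\int_a^tZ^*(r)\,dr .
\]
By Gronwall's lemma, $Z(t)=O(e^{\delta\Delta t/2})$. Since $Q_a\ge e^{-\delta m/2}$ and $m(t)/t\to\mathfrak v$, this forces $\mathfrak v\ge v-\Delta$.

\medskip\noindent\textbf{Step 2.} \emph{Let $T_0=T_\mu(N)$. For $T\ge8T_0$,}
\begin{equation}\label{L2}
\mathfrak v\ge\phi'(T)-C(\log N)^2e^{-cT/T_0}.
\end{equation}

\emph{Proof.} We let the tilt move at random. Given $X$, take a Poisson process with intensity $R_{T/2}(t)/(2N)$. Let $\xi(t)$ start at $T$, decrease at unit speed until it comes to rest at $T/2$, and jump to $T$ at each Poisson point. Consider the process $m_{\xi(t)}(t)$. The jumps contribute
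\[
-\frac{R_{T/2}}{2N}(m_\xi-m_T)\ge-\frac{R_\xi}{2N}(m_\xi-m_{2\xi})=-\frac{R'_\xi}{4N}
\]
to its drift. By Lemma~\ref{tilt}, the total drift is at least $\phi'(T)$ while $\xi$ moves. While $\xi$ rests, it is at least $\phi'(T)-D_{T/2}\ge\phi'(T)-C(\log N)^2$, by Lemma~\ref{thin}.

Resting at time $t$ requires that $t\ge T/2$ and that $(t-T/2,t]$ contains no Poisson point. This interval contains $\lfloor T/(4T_0)\rfloor$ disjoint intervals of length $2T_0$, and $R_{T/2}\ge R_{4T_0}$. By Lemma~\ref{noise} and the Markov property, resting has probability at most $e^{-cT/T_0}$.

Since $0\le m_\xi\le m$ and $\sup_{r\le t}m(r)$ is integrable, localisation shows that $\E m(t)/t$ is at least the right side of \eqref{L2}. Let $t\to\infty$.

\medskip\noindent\textbf{Step 3: Combining the two bounds.}
Put $T=T_\mu(N\omega)$ and $a=T_\mu(N\sqrt\omega)\ge T_0$. If $T\ge\varkappa_Na$, then \eqref{L2} gives $\mathfrak v\ge\phi'(T)-\varepsilon$.

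Suppose that $T<\varkappa_Na$, and take $J=\lceil\sqrt{\log N}\rceil$ in Step 1. Then
\[
\Delta\le a^{-2}\exp\big(-\tfrac15(\log N)^{1/6}\big)\le T^{-2}.
\]
Moreover,
\begin{align*}
\Lambda(T)-\Lambda(a)&=\tfrac12\log\omega-\log(T/a)\ge\tfrac13(\log N)^{2/3},\\
\Lambda(a+\delta)-\Lambda(a)&\le7\Lambda(a)/J\le14(\log N)^{1/2}.
\end{align*}
So $\Lambda(T)-\Lambda(a+\delta)\ge1$. By \eqref{La}, this implies $\phi'(a+\delta)-\phi'(T)\ge2/T^2$. Hence $\mathfrak v\ge\phi'(T)$. \qed

\subsection{Proof of Theorem~\ref{T3}: the upper bound}

Let $N$ be large, put $T=T_\mu(N/\omega)$, and use the notation of Section~\ref{stest}. Since $\Lambda\le\log N$, we have $B=\omega^{o(1)}$, uniformly in $\mu$. Put
\[
L':=B^{10}L\le N,\qquad\eta:=\frac{B^6L'}N=\frac{B^{20}}{\omega T},\qquad t_*:=\exp(\omega^{1/3}).
\]

Start the process in the invariant law $\pi$. Let $q$ be $b$ plus a median of $X(0)$, and evaluate all test functions at $z=x-q-vt$. On such functions $\mathcal A=\mathcal L-(\ell+q+vt)$, and the last term cancels from the drift of every ratio. Put
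\[
y:=-\frac{\ip k}{\ip u},\qquad\tau:=\inf\{t:\ \ip u\le1/L'\ \text{ or }\ y\ge b\}.
\]
Thus $\ip u$ measures the thickness of the edge, and $y$ measures how far it has fallen behind the frame.

At time $0$, at least half of the mass has $z\le-b$. Since $k\ge-1/T$ everywhere, Lemma~\ref{uk} gives $\ip u\ge1$ and $y\le0$ at time $0$. Up to time $\tau$ we have $\|u\|_\infty/(N\ip u)\le\eta$.

\medskip\noindent\textbf{Step 1: The edge stays thick.}
\begin{equation}\label{U1}
\P\big(\tau\le t_*,\ \langle X(\tau),u\rangle=1/L'\big)\le(Nt_*+1)\,e^{-\sqrt\omega}.
\end{equation}

\emph{Proof.} For $j\in\mathbb N_0$ put $t_j=j/T$ and
\[
\rho_j(t):=\frac{\ip{w_{t_j-t}}}{\ip u},\qquad(t_j-T)_+\le t\le t_j+1/T .
\]
This interval has length at most $2T$, and $\rho_j\le L$ at its left end, by Lemma~\ref{wl}. Suppose that $t<\tau$ and $\rho_j>L$. By Lemmas~\ref{uk} and~\ref{wl},
\[
\frac{\ip{\mathcal Lw-\partial_\xi w}}{\ip w}-\frac{\ip{\mathcal Lu}}{\ip u}\le\frac{\ip{zu1_{z>-b}}}{\ip u}=y+\frac{\ip{k1_{z\le-b}}}{\ip u}\le3b .
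\]
By Lemma~\ref{ito}(a), $\log\rho_j$ then has drift at most $3b+\eta/2$ and bracket rate at most $4\eta$.

Let $M_j$ be the integral of $1_{\{\rho_j>L,\,t<\tau\}}$ against the martingale part of $\log\rho_j$. Going back to the last time at which $\rho_j\le L$, we see that up to time $\tau$
\[
\log\rho_j\le\log L+6bT+\eta T+2\sup|M_j| .
\]
The bracket of $M_j$ is at most $8\eta T$. So the exponential martingale inequality gives
\[
\P(\sup|M_j|>1/2)\le2e^{-1/(64\eta T)}\le e^{-\sqrt\omega}.
\]
Outside this event, $\rho_j\le B^7L$ up to time $\tau$. For $t\in[t_j,t_j+1/T]$ we have $w_{t_j-t}\ge B^{-2}$, and therefore $\ip u\ge1/(B^9L)>1/L'$. A union bound over $j\le t_*T$ proves \eqref{U1}.

\medskip\noindent\textbf{Step 2: The edge keeps up.}
\begin{equation}\label{U2}
\P(\tau\le t_*,\ y(\tau)=b)\le N^4t_*\,e^{-\sqrt\omega}.
\end{equation}

\emph{Proof.} Suppose that $t<\tau$ and $0\le y<b$. Put
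\[
k_y:=k+yu,\qquad\varsigma:=\frac{\ip{k_y^2/u}}{\ip u}.
\]
Note that $\ip{k_y}=0$. By Lemma~\ref{ito}(b), the drift of $y$ is
\begin{equation}\label{dy}
-\frac{\ip{\mathcal Lk+y\mathcal Lu+yk_y}}{\ip u}+\frac{\ip{k_y\,(u-u(y))}}{N\ip u^2}.
\end{equation}
Its bracket rate is $a=\ip{k_y^2}/(N\ip u^2)$, which is at most $\min\{\eta\varsigma,N^2\}$.

On $z\ge-b$ we have $k_y=(y-z)u$, and the first integrand in \eqref{dy} equals $(y-z)^2u=k_y^2/u$. On $z\le-b$ we have $0<k_y\le3bu$, and that integrand is at least $bk_y/4\ge k_y^2/(12u)$. So the first term in \eqref{dy} is at most $-\varsigma/12$.

Next, $|u(z)-u(y)|\le B^{11}T|k_y|/u$. For $z\ge-b$ this holds because $|u'|\le BT$ there. For $z\le-b$ it holds because $u\le B^6$ and $k_y/u\ge bB^{-5}$. So the second term in \eqref{dy} is at most $B^{11}T\eta\varsigma\le\varsigma/24$.

Altogether, the drift of $y$ is at most $-a/(24\eta)\le-\beta a$, where $\beta:=T\sqrt\omega\le N$. Apply It\^o's formula to $\chi(y)=e^{\beta y_+}-1-\beta y_+$. Its drift vanishes for $y\le0$. For $y>0$ it is at most
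\[
a\big(\chi''/2-\beta\chi'\big)=a\beta^2\big(1-e^{\beta y}/2\big)\le N^4 .
\]
Since $\chi(y(0))=0$ and $\chi(b)\ge e^{\sqrt\omega}$, optional stopping gives \eqref{U2}.

\medskip\noindent\textbf{Step 3: From the edge to the mean.}
By \eqref{U1} and \eqref{U2}, $\P(\tau\le t_*)\le t_*^{-2}$. Under $\pi$ the process $V$ is stationary with mean at most $1$. So \eqref{dm} gives
\[
\mathfrak vt_*=\E[m(t_*)-m(0)],\qquad m(t_*)-m(0)\le t_*+M(t_*),\qquad\E M(t_*)^2\le t_* .
\]
By Cauchy--Schwarz, the event $\{\tau\le t_*\}$ contributes at most $2$ to the first expectation.

On $\{\tau>t_*\}$ we have $\ip u\ge1/L'$ at time $t_*$. Since $u\le B^6$ everywhere and $u\le e^{-N}$ for $z>N$, a mass of at least $N^{-2}$ has $z\le N$. By Chebyshev's inequality,
\[
m(t_*)\le q+vt_*+N+N\sqrt{V(t_*)} .
\]
A median lies within one standard deviation of the mean, so $q\le m(0)+\sqrt{V(0)}+b$. It follows that $\mathfrak vt_*\le vt_*+4N$. Hence $\mathfrak v\le\phi'(T)+\varepsilon$. \qed

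\subsection{Proof of Theorem~\ref{T2}}

\noindent\textbf{Step 1: The upper bound.}
Put $G(x)=(1-(1+x)e^{-x})/x$. Then $G'(x)=e^{-x}(1+x+x^2-e^x)/x^2$. So $G$ increases up to $x_*$ and decreases afterwards. Its maximum is $x_*e^{-x_*}=\sqrt{2c_*}$, and it vanishes at $0$ and $\infty$.

Let $\mu$ have mass at most $\lambda$, and put $T=T_\mu(N/\omega)$. By Theorem~\ref{T3}, $\mathfrak v\le\phi'(T)+\varepsilon$. If $T\ge(\log N)^2$, then $\phi'(T)\le\lambda/T=o(1/\log N)$. Otherwise $\Lambda(T)\sim\log N$, uniformly in $\mu$.

Put $Y=T\phi'(T)$ and $I=\int G(sT)\,\mu(ds)$. By \eqref{phi} we have $\Lambda(T)=T(I-Y/2)$. Therefore
\begin{equation}\label{ext}
\phi'(T)\Lambda(T)=Y(I-Y/2)\le I^2/2\le c_*\lambda^2 ,
\end{equation}
which proves the upper bound.

\medskip\noindent\textbf{Step 2: Sufficiency.}
The functions $P(x)/x$ and $xe^{-x}$ are bounded and continuous, and $P(x_*)=p_*$. Suppose that the rescaled $\mu_N$ converge to $\lambda\delta_{p_*}$. By \eqref{La}, for each $x>0$,
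\[
\frac1{\log N}\,\Lambda\Big(\frac{x\log N}{p_*\lambda}\Big)\longrightarrow\frac{P(x)}{p_*}.
\]
The limit is strictly increasing and equals $1$ at $x_*$. So both $T_{\mu_N}(N\omega)$ and $T_{\mu_N}(N/\omega)$ are asymptotic to $x_*(\log N)/(p_*\lambda)$. At either value,
\[
\phi'(T)=\frac1T\int sTe^{-sT}\mu_N(ds)\sim p_*e^{-x_*}\frac{\lambda^2}{\log N}=c_*\frac{\lambda^2}{\log N}.
\]
Theorem~\ref{T3} gives the same asymptotics for $\mathfrak v(\mu_N,N)$. In particular, the upper bound is asymptotically attained.

\medskip\noindent\textbf{Step 3: Necessity.}
Suppose that $\mathfrak v(\mu_N,N)\sim c_*\lambda^2/\log N$, and put $T=T_{\mu_N}(N/\omega)$. By Step 1, $\Lambda(T)\sim\log N$ and \eqref{ext} is asymptotically an equality. So $I\to\lambda\max G$. Hence the image of $\mu_N$ under $s\mapsto sT$ converges weakly to $\lambda\delta_{x_*}$. By \eqref{La}, $\log N\sim\Lambda(T)\sim T\lambda p_*/x_*$, and the claim follows. \qed

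\appendix
\section{Existence of the speed}\label{app}

We prove Proposition~\ref{speed}. We use three facts about a Harris recurrent chain \cite[Chapters 10 and 17]{MT}. It has a $\sigma$-finite invariant measure, unique up to a factor. If this measure is infinite, sets of finite measure are visited with asymptotic frequency zero. Finally, its bounded harmonic functions are constant.

Under $\P^0$, the genealogy of $X(t)$ is Kingman's coalescent with pair rate $1/N$, and mutations fall independently on its branches \cite{DK}. If $t\ge1$ and the tree has height at most $1$, then $\widehat X(t)$ is determined by the tree and its mutations. So there is a nonzero measure $\varphi$ with $\P^0(\widehat X(t)\in\cdot\,)\ge\varphi$ for all $t\ge1$ and all initial states.

On $[0,2]$, the relative entropy of $\P^0$ with respect to $\P$ is $\mathcal H=\frac N2\E^0\int_0^2V$. By \eqref{V0} it is bounded uniformly over initial states with $V(0)\le4$. Every event $E$ in this time interval satisfies $\P^0(E)\log(1/\P(E))\le\mathcal H+\log2$. Hence, for each $F$ with $\varphi(F)>0$, there is $\delta_F>0$ such that
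\begin{equation}\label{minor}
\P(\widehat X(t)\in F)\ge\delta_F\qquad\text{whenever }V(0)\le4\text{ and }1\le t\le2 .
\end{equation}

By \eqref{dm}, $m\ge0$ and the strong law for martingales, $\limsup t^{-1}\int_0^tV\le\sigma^2\le1$ almost surely. So a positive lower density of the intervals $[2j,2j+1]$ contain a time with $V\le4$. Apply \eqref{minor} at the first such time in each interval. By the strong law for bounded martingale differences, the chain $(\widehat X(2j))_j$ visits $F$ with positive lower density. It is therefore Harris recurrent, with an invariant probability $\pi$. By uniqueness, $\pi$ is invariant and ergodic in continuous time.

Under $\P_\pi$, the ergodic theorem and \eqref{dm} give $m(t)/t\to\sigma^2-\E_\pi V=\mathfrak v$. The process $K^*$ is nondecreasing with stationary increments, so $K^*(t)/t$ converges almost surely in $[0,\infty]$. Its limit is $\mathfrak v$, because $m-K^*$ is stationary and finite. The probability that both limits hold is a bounded harmonic function of the initial state, so it is identically $1$.

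Finally, Fatou's lemma applied to $t^{-1}\int_0^tV$ in \eqref{dm} gives $\limsup\E m(t)/t\le\mathfrak v$. Since $0\le K^*\le m$, both limits also hold in $L^1$. \qed

\end{document}
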